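\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rkk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\hg}{\hat\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Multifractal Spectrum of Whole-Plane SLE\\ from Two Power Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Loewner's equation, driven by Brownian motion, produces a random univalent map
of the unit disk onto an unbounded domain, the interior whole-plane
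SLE$_\kappa$ map. Duplantier, Nguyen, Nguyen and Zinsmeister proved that the
average integral means spectrum of this map, and of its $m$-fold transforms,
has a phase transition caused by the point at infinity. We give a short and
elementary proof of their theorem. The derivative moments are compared, by
optional stopping, with a sum or a difference of two functions of the form
$|1-z|^{2\gamma}(1-|z|^2)^{-\nu}$. No hypergeometric function or logarithmic
correction is needed. The same proof gives the exact spectrum for every real
moment order, including the large orders for which only an upper bound was
available, and it establishes the generalized spectrum conjectured by
Duplantier, Ho, Le and Zinsmeister in the whole moment plane. The known formulas
for the means and second moments of the Taylor coefficients are recovered along
the way.
\end{abstract}

\section{Introduction}

\subsection{The coefficient problem and Loewner evolutions}

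Loewner invented his equation to bound the third Taylor coefficient of a
univalent function on the unit disk $\D$. In it, a measurable driving function
$\lambda:[0,\infty)\to\partial\D$ determines a unique chain of univalent maps
$f_t(z)=e^tz+\cdots$, with increasing images, such that for almost every $t$
\begin{equation}\label{loewner}
\partial_tf_t(z)=zf_t'(z)\,\frac{\lambda(t)+z}{\lambda(t)-z},\qquad z\in\D .
\end{equation}
Once $\lambda$ is made random, as in Schramm's work \cite{Sc}, one can ask for
the average size of the coefficients and of the derivative of $f:=f_0$. These
questions were taken up by Duplantier, Nguyen, Nguyen and Zinsmeister
\cite{DNNZ}.

We take $\lambda(t)=e^{iL_t}$, where $L$ is a symmetric L\'evy process, and
write $\E(e^{ikL_t})=e^{-t\eta_k}$ for $k\in\mathbb Z$. When $L$ is a Brownian
motion of variance $\kappa>0$ per unit time, $\eta_k=\kappa k^2/2$ and $f$ is
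the \emph{interior whole-plane} SLE$_\kappa$ map. For an integer $m\geq1$, the
\emph{$m$-fold transform} of $f_t$ is
\[
h_t(z):=z\big(f_t(z^m)/z^m\big)^{1/m}=e^{t/m}\sum_{n\geq0}c_n(t)z^{mn+1}.
\]
Put $h:=h_0$ and $c_n:=c_n(0)$. The usual notation is $c_n=a_{n+1}$ for $m=1$
and $c_n=b_{2n+1}$ for $m=2$.

\begin{theo}[\cite{DNNZ}, Theorems 1.1 and 1.2]\label{coeff}
The variable $e^{inL_t}c_n(t)$ has the law of $c_n$, and
\begin{equation}\label{mean}
\E(c_n)=\prod_{k=0}^{n-1}\frac{\eta_k-k-2/m}{\eta_{k+1}+k+1}.
\end{equation}
Moreover, for all $n\geq1$:
\begin{enumerate}
\item[(i)] $\E|a_n|^2=1$ when $\eta_1=3$, in particular for {\rm SLE}$_6$;
\item[(ii)] $\E|a_n|^2=n$ when $\eta_1=1$ and $\eta_2=4$, in particular for
{\rm SLE}$_2$;
\item[(iii)] $\E|b_{2n+1}|^2=1/(2n+1)$ when $\eta_1=2$, in particular for
{\rm SLE}$_4$.
\end{enumerate}
\end{theo}

For SLE, (i) and (ii) were also obtained by Loutsenko \cite{Lo}. Loutsenko and
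Yermolayeva \cite{LY2} later removed the condition on $\eta_2$ from (ii).

\subsection{Integral means spectra of whole-plane SLE}

Now let $f$ be the SLE$_\kappa$ map. The \emph{average integral means spectrum}
of its $m$-fold transform is
\begin{equation}\label{defbeta}
\beta_m(p):=\limsup_{r\to1^-}
\frac{\log\int_0^{2\pi}\E|h'(re^{i\theta})|^p\,d\theta}{-\log(1-r)},
\qquad p\in\R .
\end{equation}
With $\Delta(p):=\sqrt{(4+\kappa)^2-8\kappa p}$ and
$p_0^*:=3(4+\kappa)^2/(32\kappa)$, set
\begin{equation}\label{BS}
\bar\beta_0(p):=
\begin{cases}
\beta_{\rm tip}(p):=-p-1+\frac14\big(4+\kappa-\Delta(p)\big),
 & p\leq-1-\frac{3\kappa}8,\\[3pt]
\beta_0(p):=-p+\frac{4+\kappa}{4\kappa}\big(4+\kappa-\Delta(p)\big),
 & -1-\frac{3\kappa}8\leq p\leq p_0^*,\\[3pt]
\hat\beta_0(p):=p-\frac{(4+\kappa)^2}{16\kappa},
 & p\geq p_0^*.
\end{cases}
\end{equation}
This is the spectrum of the bounded, exterior version of whole-plane SLE
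\cite{BS,BDZ}. Its bulk part $\beta_0$ was predicted by Duplantier \cite{Du},
and its tip part by Hastings \cite{Ha}. In the unbounded version it competes
with the function
\[
B_m(p):=\Big(1+\frac2m\Big)p-\frac12-\frac12\sqrt{1+\frac{2\kappa p}{m}},
\]
found in \cite{Lo,DNNZ}. With $D:=\sqrt{4m^2+(m+1)(4+\kappa)^2}$, define
\[
p_m^*:=\frac{m(D+2m)(D-2m-4)}{8\kappa(m+1)^2},\qquad
p_m^{**}:=\frac{m(\kappa^2-16)}{32\kappa},
\]
and let the critical order be
\begin{equation}\label{pc}
p_m^c:=\begin{cases}
p_m^*&\text{if }(m-3)\kappa\leq4(m+3),\\
p_m^{**}&\text{otherwise.}
\end{cases}
\end{equation}
The main result is the following.

\begin{theo}\label{main}
For all $\kappa>0$, $m\geq1$ and $p\in\R$, the upper limit in \eqref{defbeta}
is a limit, and
\[
\beta_m(p)=\begin{cases}\bar\beta_0(p),&p\leq p_m^c,\\
B_m(p),&p\geq p_m^c.\end{cases}
\]
One has $p_m^c>0$, and $B_m(p)>\bar\beta_0(p)$ for $p>p_m^c$. In the first case
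of \eqref{pc}, which includes $m=1$, one has $p_m^c\leq p_0^*$, so that the
linear phase is absent.
\end{theo}

The phase transition at $p_m^c$ is the content of Theorems 1.3--1.5 of
\cite{DNNZ}, where the full formula appears as a non-rigorous statement. Beyond
the transition, those theorems give $\beta_m\geq B_m$ below the special point
\begin{equation}\label{pm}
p_m(\kappa):=\frac{m(2m+4+\kappa)(2+\kappa)}{2(m+1)^2\kappa},
\end{equation}
equality at that point, and $\beta_m\leq B_m$ above it. For $m=1$ they also
give equality on $[p_1^*,\min\{p_1(\kappa),1+\kappa/2\}]$, an interval that Ho
\cite{Ho} extended to $[p_1^*,p_1(\kappa)]$. The same value of the spectrum was
derived in \cite{LY1} from exact solutions along countably many curves in the
$(p,\kappa)$-plane. We know of no earlier proof of the lower bound for all
$p>p_1(\kappa)$.

All values of $m$ can be handled together through the mixed moments of
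Duplantier, Ho, Le and Zinsmeister \cite{DHLZ}. For $p,q\in\R$, let
\begin{equation}\label{defF}
F(z):=\E\Big(|f'(z)|^p\,\Big|\frac z{f(z)}\Big|^q\Big),\qquad
I(r):=\int_0^{2\pi}F(re^{i\theta})\,d\theta .
\end{equation}
The chain rule gives
\begin{equation}\label{mfold}
\E|h'(z)|^p=F(z^m)\qquad\text{for }q=(1-1/m)p .
\end{equation}
The extra parameter does not lengthen the proof, so we establish the next
theorem first.

\begin{theo}\label{general}
For all $\kappa>0$ and $(p,q)\in\R^2$,
\[
\lim_{r\to1^-}\frac{\log I(r)}{-\log(1-r)}=
\begin{cases}
\bar\beta_0(p),&p-q\leq\frac{\kappa^2-16}{32\kappa},\\[3pt]
\max\{\bar\beta_0(p),B(p,q)\},&p-q>\frac{\kappa^2-16}{32\kappa},
\end{cases}
\]
where $B(p,q):=3p-2q-\frac12-\frac12\sqrt{1+2\kappa(p-q)}$.
\end{theo}

This formula was conjectured in \cite{DHLZ} and proved there on part of the
plane. That part was enlarged in \cite{Ho}.

The earlier proofs follow the method of Beliaev and Smirnov \cite{BS}. One
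derives a parabolic equation for $F$ and solves its restriction to the unit
circle by hypergeometric functions. One then determines the sign of the
solution, multiplies it by a logarithmic factor, and applies the maximum
principle. The sign analysis splits the parameters into several regimes, treated
by duality in \cite{DNNZ} and by adding a second trial function in \cite{BDZ}.

We borrow several ideas from this work. Martingales built on power laws go back
to Rohde and Schramm \cite{RS}. The identity in Lemma \ref{action} is that of
\cite[Section 4.2.2]{DNNZ} and \cite{DHLZ}. The idea of adding two trial
functions comes from \cite{BDZ}, and the use of convexity in the linear phase
from \cite{BS,BDZ}. All that we need of these is proved below. The new step is
Lemma \ref{two}. It shows that, once the exponents may move slightly off their
critical values, two pure power laws suffice in every regime. The resulting
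subsolutions may change sign, which is harmless for a lower bound. Besides
It\^o's formula and optional stopping, we use only classical Loewner theory.

\subsection{Organization}

\noindent$\bullet$ Section \ref{moments} sets up the martingale, computes the
action of its generator on a power law, and proves Theorem \ref{coeff}.

\noindent$\bullet$ Section \ref{multifractal} contains the two comparison
lemmas and the proofs of Theorems \ref{general} and \ref{main}. It does not
depend on Section \ref{special}, except for the final remarks on the special
point.

\section{Derivative moments}\label{moments}

\subsection{Martingale argument}

Let $\varphi_t(z)$ solve
\[
\partial_t\varphi_t=-\varphi_t\,\frac{\lambda(t)+\varphi_t}{\lambda(t)-\varphi_t},
\qquad\varphi_0(z)=z .
\]
By Loewner's theory \cite[Section 6.1]{Po}, the maps $\varphi_t:\D\to\D$ are
univalent and $e^t\varphi_t\to f$ locally uniformly. Fix $z\in\D$ and put
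\[
z_t:=\frac{\varphi_t(z)}{\lambda(t)},\qquad
R_t:=|e^t\varphi_t'(z)|^p\,\Big|\frac z{e^t\varphi_t(z)}\Big|^q ,
\]
so that $F(z)=\E(R_\infty)$. The equation for $\varphi_t$ and its $z$-derivative
give
\[
R_t=\exp\int_0^tV(z_s)\,ds,\qquad
V(z):=p\Re\Big(2-\frac2{(1-z)^2}\Big)+q\Re\frac{2z}{1-z}.
\]
They also give
$\frac d{dt}\log|z_t|=-\Re\frac{1+z_t}{1-z_t}\leq-\frac12(1-|z_t|)$. Since $V$
is smooth and $V(0)=0$, there is for each $r<1$ a deterministic constant $K_r$
such that
\begin{equation}\label{decay}
|z_s|\leq r\quad\Longrightarrow\quad
|z_t|\leq re^{-(1-r)(t-s)/2}\ \text{ and }\ |\log(R_t/R_s)|\leq K_r
\quad\text{for all }t\geq s .
\end{equation}

Let $\Lambda$ be the generator of $L$, acting on the angle $\theta=\arg z$. Thus
$\Lambda e^{ik\theta}=-\eta_ke^{ik\theta}$, and
$\Lambda=\frac\kappa2\partial_\theta^2$ for SLE$_\kappa$. Define
\[
\cP:=\Lambda+X+V,\qquad
X:=-\frac{1+z}{1-z}\,z\partial_z-\frac{1+\bar z}{1-\bar z}\,\bar z\partial_{\bar z}.
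\]
The processes $\varphi_t(z)$ and $R_t$ are adapted and absolutely continuous. By
It\^o's formula (see \cite[Section 4.4]{Ap} for the L\'evy case), for every
smooth $\psi:\D\to\R$,
\begin{equation}\label{mart}
R_t\,\psi(z_t)-\int_0^tR_s\,(\cP\psi)(z_s)\,ds\quad\text{is a martingale.}
\end{equation}
It is a true martingale because, by \eqref{decay}, it is bounded on bounded
time intervals.

\subsection{Action of the operator on a power law}

Throughout, we write
\[
x:=|1-z|^2,\qquad y:=1-|z|^2 ,
\]
and we use the three quadratic polynomials
\begin{gather*}
A(\gamma):=-\frac\kappa2\gamma^2+\gamma+p-q,\qquad
C(\gamma):=-\frac\kappa2\gamma^2+\Big(2+\frac\kappa2\Big)\gamma-p,\\
Q(\gamma):=\frac\kappa2\gamma^2-C(\gamma)=\kappa(\gamma-\hg)^2+\hat\beta_0(p),
\qquad\text{where }\hg:=\frac1\kappa+\frac14 .
\end{gather*}

\begin{lemma}\label{action}
For {\rm SLE}$_\kappa$ and $\psi=x^\gamma y^{-\nu}$, with $\gamma,\nu\in\R$,
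\begin{equation}\label{identity}
\frac{x\,\cP\psi}{\psi}=2(1-y)\big(Q(\gamma)-\nu\big)
+(y-x)\Big(C(\gamma)\frac yx-A(\gamma)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=z/(1-z)$, $u=y/x$ and $\rho=2|z|^2/x$. Then $2\Re\omega=u-1$ and
$2|\omega|^2=\rho$, so $2\Re\omega^2=(u-1)^2-\rho$. Direct differentiation gives
$X\log y=\rho$ and
\begin{align*}
X\log x&=2\Re(\omega+2\omega^2)=(u-1)(2u-1)-2\rho,\\
(\partial_\theta\log x)^2&=(2\Im\omega)^2=2\rho-(u-1)^2,\\
\partial_\theta^2\log x&=2\Re(\omega+\omega^2)=u(u-1)-\rho .
\end{align*}
Also $V=-2p\Re(2\omega+\omega^2)+2q\Re\omega=p\rho-(u-1)(pu+p-q)$. Therefore
\begin{align*}
\frac{\cP\psi}\psi
&=\frac\kappa2\Big(\gamma\,\partial_\theta^2\log x
+\gamma^2(\partial_\theta\log x)^2\Big)+\gamma X\log x-\nu X\log y+V\\
&=\rho\big(Q(\gamma)-\nu\big)+(u-1)\big(C(\gamma)u-A(\gamma)\big).
\end{align*}
Multiplying by $x$ gives \eqref{identity}.
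\end{proof}

\subsection{Special solutions and proof of Theorem \ref{coeff}}\label{special}

\begin{prop}\label{exact}
If $A(\alpha)=C(\alpha)=0$, then $F=x^\alpha y^{-\kappa\alpha^2/2}$ for
{\rm SLE}$_\kappa$. If in addition $\alpha$ is a positive integer, the same
holds for every $L$ such that $\eta_j=\kappa j^2/2$ for $1\leq j\leq\alpha$.
\end{prop}

\begin{proof}
Let $\psi=x^\alpha y^{-\kappa\alpha^2/2}$. For SLE$_\kappa$, Lemma \ref{action}
gives $\cP\psi=0$. In the second case $\psi$ is a trigonometric polynomial of
degree $\alpha$ in $\theta$, so $\Lambda\psi=\frac\kappa2\partial_\theta^2\psi$
and again $\cP\psi=0$. By \eqref{mart}, $\psi(z)=\E(R_t\psi(z_t))$. Since
$\psi(0)=1$, \eqref{decay} and bounded convergence give $\psi(z)=\E(R_\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coeff}]
Take $p=2$ and $q=2-2/m$. Then $A(\alpha)=C(\alpha)=0$ for
$(m,\kappa,\alpha)=(1,6,1)$, $(1,2,2)$ and $(2,4,1)$, and Proposition
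\ref{exact} applies under the hypotheses of (i), (ii) and (iii), respectively.
By \eqref{mfold} and Parseval's identity, the mean of $F$ on the circle
$|z|^2=\xi$ is $\sum_n(mn+1)^2\,\E|c_n|^2\,\xi^n$. In the three cases this mean
equals
\begin{gather*}
\frac{1+\xi}{(1-\xi)^3}=\sum_{n\geq0}(n+1)^2\xi^n,\qquad
\frac{1+4\xi+\xi^2}{(1-\xi)^4}=\sum_{n\geq0}(n+1)^3\xi^n,\\
\frac{1+\xi}{(1-\xi)^2}=\sum_{n\geq0}(2n+1)\xi^n .
\end{gather*}
This proves (i)--(iii).

Next, $s\mapsto e^{-t}\lambda(t)^{-1}f_{t+s}(\lambda(t)z)$ is the chain driven
by $s\mapsto\lambda(t+s)/\lambda(t)$. It has the law of $(f_s)$ and is
independent of $\lambda(t)$. Hence $\lambda(t)^kc_k(t)$ has the law of $c_k$,
and $\E\big(\lambda(t)^{k-n}c_k(t)\big)=e^{-\eta_nt}\,\E(c_k)$. By
\eqref{loewner},
$\partial_th_t=\frac1mzh_t'\,(\lambda+z^m)/(\lambda-z^m)$, that is,
\[
\dot c_n(t)-nc_n(t)=2\sum_{k<n}\Big(k+\frac1m\Big)\lambda(t)^{k-n}c_k(t).
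\]
Each $c_k(t)$ is a coefficient of a normalized univalent function, so it is
bounded by a constant. We may thus integrate in $t$ and take expectations, which
gives
\[
-(\eta_n+n)\,\E(c_n)=2\sum_{k<n}\Big(k+\frac1m\Big)\E(c_k).
\]
Subtracting two consecutive identities, we get
$(\eta_{n+1}+n+1)\E(c_{n+1})=(\eta_n-n-2/m)\E(c_n)$. Since $c_0=1$, this is
\eqref{mean}.
\end{proof}

\section{Multifractal spectra}\label{multifractal}

From now on $f$ is the SLE$_\kappa$ map. A smooth real function $\psi$ on $\D$
is called a \emph{subsolution} if $\cP\psi\geq0$ on some annulus
$r_0\leq|z|<1$.

\subsection{Comparison with a subsolution}

\begin{lemma}\label{compare}
If $\psi$ is a subsolution, then $\psi\leq cF$ near $\partial\D$ for some
constant $c>0$. If moreover $\psi<0$ in $\D$, then $F\leq c|\psi|$ near
$\partial\D$ for some constant $c>0$.
\end{lemma}

\begin{proof}
Let $r_0<|z|<1$, and let $\tau$ be the first time at which $|z_t|=r_0$. By
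\eqref{decay}, $\tau$ is bounded, and the ratio $F(z)/\E(R_\tau)$ lies between
$e^{-K_{r_0}}$ and $e^{K_{r_0}}$. Optional stopping in \eqref{mart} gives
\[
\psi(z)\leq\E\big(R_\tau\psi(z_\tau)\big)\leq M\,\E(R_\tau),\qquad
M:=\max_{|w|=r_0}\psi(w).
\]
This proves the first claim. It also proves the second, since then $M<0$.
\end{proof}

\subsection{Sums of two power laws}

As $y\to0$, the identity \eqref{identity} reads, uniformly in $\theta$,
\begin{equation}\label{expand}
\frac{x\,\cP\psi}\psi=2\big(Q(\gamma)-\nu\big)+A(\gamma)\,x
+C(\gamma)\,\frac{y^2}x+O(y).
\end{equation}
Both $x$ and $y^2/x$ lie in $(0,4]$, since $y\leq2|1-z|$. The term in $A$
matters only away from the point $1$, and the term in $C$ only close to it. In
a sum of two power laws, the larger exponent can therefore take care of $A$, and
the smaller one of $C$.

\begin{lemma}\label{two}
For $j=1,2$, let $\psi_j=x^{\gamma_j}y^{-\nu_j}$ and
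$e_j=Q(\gamma_j)-\nu_j\neq0$. Assume that
\[
0\leq\nu_2-\nu_1<2(\gamma_2-\gamma_1),\qquad
e_1\,C(\gamma_1)\geq0,\qquad e_2\,A(\gamma_2)\geq0 .
\]
Then $\psi:=\eps\sgn(e_1)\,\psi_1+\sgn(e_2)\,\psi_2$ is a subsolution for every
sufficiently small $\eps>0$.
\end{lemma}

\begin{proof}
Let $\mu=\min\{|e_1|,|e_2|\}$, $K=1+|A(\gamma_1)|+|C(\gamma_2)|$ and
$\delta=\mu/(2K)$. By \eqref{expand} and the two sign conditions, for small $y$,
\begin{equation}\label{brackets}
x\,\cP\psi\geq\eps\,\psi_1\,(\mu-Kx)+\psi_2\,\Big(\mu-K\frac{y^2}x\Big).
\end{equation}
Each bracket is at least $-4K$, and it is at least $\mu/2$ when its variable
($x$ or $y^2/x$) is at most $\delta$. For $y\leq\delta$, at most one of the two
variables exceeds $\delta$, because their product is $y^2$. If neither does,
the right side of \eqref{brackets} is positive. For the other two cases write
$\psi_2/\psi_1=x^dy^{-\ell}$, where $d=\gamma_2-\gamma_1$ and
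$\ell=\nu_2-\nu_1\in[0,2d)$.

\smallskip
\noindent$\bullet$ If $x>\delta$, then $\psi_2\geq\delta^d\psi_1$. The right
side is at least $\psi_1(\delta^d\mu/2-4K\eps)$, which is positive if $\eps$ is
small.

\noindent$\bullet$ If $y^2/x>\delta$, then
$\psi_2\leq\delta^{-d}y^{2d-\ell}\psi_1$. The right side is at least
$\psi_1(\eps\mu/2-4K\delta^{-d}y^{2d-\ell})$, which, for fixed $\eps$, is
positive if $y$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{general}}\label{proofgeneral}

Let $\gamma_0$ be the smaller root of $C$ and $\gamma_+$ the larger root of $A$:
\[
\gamma_0=2\hg-\frac{\Delta(p)}{2\kappa},\qquad
\gamma_+=\frac{1+\sqrt{1+2\kappa(p-q)}}\kappa .
\]
When these are not real, set $\gamma_0=+\infty$ and $\gamma_+=-\infty$,
respectively. Define
\[
a:=\min\{\gamma_0,\hg\},\qquad b:=\max\{\gamma_+,\hg\},\qquad
k:=\max\{0,-2a-1\}.
\]
Then $a\leq b$, $b>0$, $C(a)\leq0$, and $A\leq0$ on $[b,\infty)$. From the
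formulas for the roots:
\begin{itemize}
\item $a<\hg$ exactly when $p<p_0^*$, and $a<-\frac12$ exactly when
$p<-1-\frac{3\kappa}8$;
\item $b>\hg$ exactly when $p-q>(\kappa^2-16)/(32\kappa)$;
\item $Q(a)+k=\bar\beta_0(p)$ and $Q(\gamma_+)=B(p,q)$.
\end{itemize}
Let $\underline\beta$ and $\overline\beta$ be the lower and upper limits of
$\log I(r)/(-\log(1-r))$ as $r\to1^-$. Since $Q$ is minimal at $\hg$, the
theorem says that
\begin{equation}\label{goal}
\underline\beta=\overline\beta=\max\{Q(a)+k,\ Q(b)\}.
\end{equation}
For $z=re^{i\theta}$ with $r\geq\frac12$ and $|\theta|\leq\pi$, $x$ is
comparable to $y^2+\theta^2$. So for each fixed $\theta_0\in(0,\pi]$,
\begin{equation}\label{arc}
\int_{-\theta_0}^{\theta_0}x^a\,d\theta=y^{-k+o(1)}\qquad(r\to1^-).
\end{equation}

\medskip\noindent\emph{Upper bound.}
Let $\nu>\max\{Q(a)+k,Q(b)\}$, and choose $\gamma_2>b$ with $Q(\gamma_2)<\nu$.
Take $\gamma_1=a$, $\nu_1=\nu-k$ and $\nu_2=\nu$. Then $e_1,e_2<0$, and
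$k<2(\gamma_2-a)$ because $\gamma_2>\max\{a,0\}$. Lemma \ref{two} gives a
negative subsolution, so by Lemma \ref{compare}
\[
F\leq c\,\big(x^ay^{k-\nu}+x^{\gamma_2}y^{-\nu}\big)\qquad\text{near }\partial\D .
\]
By \eqref{arc}, $\overline\beta\leq\nu$. This proves the upper bound in
\eqref{goal}.

\medskip\noindent\emph{Lower bound from infinity: if $b>\hg$, then
$\underline\beta\geq Q(b)$.}
Here $A(b)=0$. Let $J\subset(\hg,b)$ be an open interval with endpoint $b$ on
which $C$ does not vanish, and let $\nu\in Q(J)$. Since $Q$ is strictly
increasing on $J$, we have $\nu<Q(b)$, and $Q-\nu$ takes both signs on $J$.
Choose $\gamma_1\in J$ at which it has the sign of $C$. Take $\gamma_2=b$ and
$\nu_1=\nu_2=\nu$. Lemmas \ref{two} and \ref{compare}, with $\eps\leq\frac12$,
give
\[
cF\geq y^{-\nu}\big(x^b-\eps x^{\gamma_1}\big)\qquad\text{near }\partial\D .
\]
On the half-circle $\Re z\leq0$ we have $x\geq1$, so the right side is at least
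$\frac12y^{-\nu}$. Hence $\underline\beta\geq\nu$. Let $\nu\uparrow Q(b)$.

\medskip\noindent\emph{Lower bound from the bulk and the tip: if $a<\hg$, then
$\underline\beta\geq Q(a)+k$.}
This is the mirror image of the previous step. Here $C(a)=0$. Let
$J\subset(a,\hg)$ be an open interval with endpoint $a$ on which $A$ does not
vanish, and let $\nu\in Q(J)$, so that $\nu<Q(a)$. Choose $\gamma_2\in J$ at
which $Q-\nu$ has the sign of $A$. With $\gamma_1=a$ and $\nu_1=\nu_2=\nu$, the
two lemmas give
\[
cF\geq y^{-\nu}\big(\eps x^a-x^{\gamma_2}\big)\qquad\text{near }\partial\D .
\]
For $r$ near $1$, the right side is at least $\frac\eps2y^{-\nu}x^a$ on a fixed
arc $|\theta|\leq\theta_0$. By \eqref{arc}, $\underline\beta\geq\nu+k$. Let
$\nu\uparrow Q(a)$.

\medskip\noindent\emph{The linear phase.}
Since $Q$ is minimal at $\hg$, these three steps prove \eqref{goal} unless
$a=b=\hg$. In that case $p\geq p_0^*$, and it remains to show that
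$\underline\beta\geq\hat\beta_0(p)$. Let $p$ vary while $p-q$, and hence $b$,
stays fixed. The random variable in \eqref{defF} is $|zf'/f|^p\,|f/z|^{p-q}$, so
$\log I(r)$ is convex in $p$ by H\"older's inequality. At orders
$0<p'<p''<p_0^*$, \eqref{goal} is already proved, with the values $\beta_0(p')$
and $\beta_0(p'')$. Therefore
\[
\underline\beta\geq\beta_0(p'')+(p-p'')\,\frac{\beta_0(p'')-\beta_0(p')}{p''-p'} .
\]
The difference $\beta_0-\hat\beta_0=\kappa(\gamma_0-\hg)^2$ is smooth near
$p_0^*$ and vanishes there to second order. So the right side tends to
$\hat\beta_0(p)$ as $p',p''\uparrow p_0^*$. \qed

\subsection{Spectrum of the $m$-fold transforms: proof of Theorem \ref{main}}

Take $q=(1-1/m)p$, so that $Q(\gamma_+)=B_m(p)$. By \eqref{mfold}, the limit in
\eqref{defbeta} exists and is given by \eqref{goal}. It remains to see which
term of the maximum is the larger. We use
\begin{equation}\label{sym}
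Q(b)-Q(a)=\kappa(b-a)(a+b-2\hg).
\end{equation}

Both $a$ and $b$ are continuous and nondecreasing in $p$, and $b\to\infty$ as
$p\to\infty$. For $p\leq0$ we have $a\leq0$ and
$b\leq\max\{2/\kappa,\hg\}<2\hg$. Hence there is a $p^c>0$ such that
$a+b>2\hg$ exactly when $p>p^c$. For $p\leq p^c$, \eqref{sym} gives
$\beta_m(p)=\bar\beta_0(p)$. For $p>p^c$ we have $k=0$ and $b=\gamma_+>\hg$, so
$\beta_m(p)=B_m(p)>\bar\beta_0(p)$. By continuity, $b=\gamma_+$ at $p^c$, and the
two formulas agree there.

To identify $p^c$, recall that $a<\hg$ exactly when $p<p_0^*$, and $b>\hg$
exactly when $p>p_m^{**}$. Also, $p_m^{**}\leq p_0^*$ is equivalent to
$(m-3)\kappa\leq4(m+3)$. If $p_m^{**}>p_0^*$, it follows that $p^c=p_m^{**}$.
Otherwise $p^c\leq p_0^*$, and $\gamma_0+\gamma_+=2\hg$ at $p=p^c$. In terms of
$s:=\kappa\gamma_+$, this says $2s=\Delta(p)$, where $p=ms(s-2)/(2\kappa)$.
Squaring gives
\[
4(m+1)s^2-8ms-(4+\kappa)^2=0 .
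\]
Thus $s=(D+2m)/(2m+2)$ and $p^c=p_m^*$. \qed

\medskip
We finish with the clauses of \cite[Theorems 1.3--1.5]{DNNZ} that involve the
special point \eqref{pm}. Let $p\geq0$ and
$\alpha:=(2m+4+\kappa)/((m+1)\kappa)$. Substituting
$p=m(\frac\kappa2\gamma_+^2-\gamma_+)$ into $C$ gives
\[
C(\gamma_+)=\tfrac12(m+1)\kappa\,\gamma_+\,(\alpha-\gamma_+),
\]
and the increasing function $\gamma_+$ takes the value $\alpha$ at
$p=p_m(\kappa)$.

\smallskip
\noindent$\bullet$ For $p_m^c<p<p_m(\kappa)$ we have $C(\gamma_+)>0$, so
$\gamma_0<\gamma_+$. Also $\gamma_0+\gamma_+\geq a+b>2\hg$. Hence
$\beta_m(p)=Q(\gamma_+)>Q(\gamma_0)=\beta_0(p)$, even if $p>p_0^*$.

\noindent$\bullet$ At $p=p_m(\kappa)$, Proposition \ref{exact} gives
$\beta_m=B_m=\kappa\alpha^2/2=(2m+4+\kappa)^2/(2(m+1)^2\kappa)$.

\noindent$\bullet$ For $p>p_m(\kappa)$ we have $C(\gamma_+)<0$. The proof of
the upper bound in Section \ref{proofgeneral} then applies with $\gamma_+$ in
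place of both $a$ and $b$, and gives $\beta_m(p)\leq B_m(p)$.

\begin{rkk}
When $(m-3)\kappa>4(m+3)$, one has $\alpha<\hg$. Hence $p_m(\kappa)<p_m^{**}$,
which is the reverse of the order stated in \cite{DNNZ}. Between these two
points $\gamma_+<a\leq\hg=b$, so $\beta_m=\bar\beta_0<B_m$. In this range the
piecewise formula in \cite[Statement 1.1]{DNNZ} is correct, but it cannot be
written as $\max\{\bar\beta_0,B_m\}$.
\end{rkk}

\end{document}
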